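\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\cE}{\mathcal E}
\newcommand{\sD}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\normm}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Besov rough paths and critical vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the It\^o--Lyons map is Lipschitz continuous in the Besov scale, at every level of roughness. For drivers of regularity $B^\alpha_{pq}$ with $p>1/\alpha$, vector fields in the critical space $B^{1/\alpha}_{\infty,r}$ suffice if and only if $1/r+1/(\alpha q)\ge1$. For $p\le1/\alpha$ no amount of smoothness suffices. We also find the exact logarithmic threshold for uniqueness. This sharpens the main theorem of Friz and Seeger [Besov rough path analysis, 2022] and its later refinements, which require smoothness strictly above $1/\alpha$.
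\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bX$ be a rough path over $\RR^n$ and let $f=(f_1,\dots,f_n)$ be vector fields on $\RR^m$. We study the equation
\begin{equation}\label{RDE}
dY_t=f(Y_t)\,d\bX_t\quad\text{on }[0,1],\qquad Y_0=y.
\end{equation}
Lyons \cite{Lyo} showed that, for a driver of regularity $\alpha$, it is well posed when $f$ has more than $1/\alpha$ derivatives. Friz and Seeger \cite[Theorem 1.1]{FS} proved that the It\^o--Lyons map $\bX\mapsto Y$ is locally Lipschitz from the Besov rough path space $\bB^\alpha_{pq}$ to $B^\alpha_{pq}$. At level $N=\lfloor1/\alpha\rfloor$ their hypotheses are
\[
p>1/\alpha,\qquad f\in C^{N,\delta},\qquad N+\delta>1/\alpha,\qquad \delta>1/(\alpha p).
\]
We replace these sufficient conditions by necessary and sufficient ones. Rough paths are of level $N$, and are assumed geometric when $N\ge3$.

\begin{theorem}\label{T:main}
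Let $0<\alpha<1$, $0<p,q,r\le\infty$ and $\kappa>1/\alpha-1$. The following are equivalent.
\begin{enumerate}
\item[(i)] In all dimensions, and for every $f\in B^\kappa_{\infty,r}$ and every $y$, equation \eqref{RDE} has a unique solution for each $\bX\in\bB^\alpha_{pq}$, and $\bX\mapsto Y\in B^\alpha_{pq}$ is Lipschitz on bounded sets.
\item[(ii)] $p>1/\alpha$, and either $\kappa>1/\alpha$, or
\[
\kappa=\frac1\alpha\quad\text{and}\quad\frac1r+\frac1{\alpha q}\ge1 .
\]
\end{enumerate}
\end{theorem}

Thus the H\"older--Zygmund class of order exactly $1/\alpha$ is enough when $q\le1/\alpha$, whereas H\"older drivers require $B^{1/\alpha}_{\infty,1}$. The estimate we prove (Theorem \ref{T:Lip}) is also Lipschitz in $y$, and in $f$ for a norm with one derivative fewer.

Uniqueness persists beyond the Lipschitz regime. Write $\omega_k$ for the uniform modulus of smoothness of order $k$.

\begin{theorem}\label{T:main2}
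Let $0<\alpha<1$, $1/\alpha<p\le\infty$, $0<q\le\infty$ and $\beta\in\RR$. Equation \eqref{RDE} has a unique solution, in all dimensions, for all $y$, all $\bX\in\bB^\alpha_{pq}$ and all bounded $f$ with
\begin{equation}\label{logf}
\omega_{N+1}(f,\eps)\le C\eps^{1/\alpha}\log^\beta(2/\eps)\qquad(0<\eps\le1),
\end{equation}
if and only if $\beta\le\min\{1,1/(\alpha q)\}$. In that case the It\^o--Lyons map is H\"older continuous on bounded sets.
\end{theorem}

Equations with Besov drivers were studied in \cite{PT,FP,LPT} before \cite{FS}. The closest later work is that of Friz, Kern and Zorin-Kranich \cite{FKZ}, who derive Besov estimates from localized variation estimates. They obtain Lipschitz continuity for $f\in C^{1,\delta}$ with $1+\delta>1/\alpha$ when $N=1$, and for $f\in C^{2,1}$ when $N=2$. Gupta \cite{Gup} extends \cite{FS} to spaces weighted in time. These results concern smoothness above $1/\alpha$.

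At smoothness $1/\alpha$, Davie \cite{Dav} proved uniqueness for $f\in\mathrm{Lip}^{1/\alpha}$, $\alpha>1/3$, and drivers of finite $1/\alpha$-variation, allowing an iterated logarithm in the driver. See \cite[Chapter 10]{FV} for all levels. Davie also gave examples of non-uniqueness for smoothness $\kappa<1/\alpha<3$. To our knowledge, the Lipschitz estimate at $\kappa=1/\alpha$ and the two exact thresholds above are new, even in the Young regime. We do not treat drift terms, infinite-dimensional equations or branched rough paths with $N\ge3$.

\subsection{Sewing at critical regularity}

The transfer principle of \cite{FKZ} uses a variation exponent larger than $1/\alpha$. This loss is unavoidable, since Brownian paths lie in $B^{1/2}_{p\infty}$ for $p<\infty$ but have infinite $2$-variation. We work with approximate flows instead, in the tradition of \cite{FPM,Bai,BL}, and make one essential change. On each interval $I$ we use the Euler scheme of $f$ \emph{mollified at the scale of the oscillation of $\bX$ on $I$}. The composition defect then has Lipschitz norm controlled by $\omega_{N+1}(f,\operatorname{osc}_I\bX)$. The flow is therefore Lipschitz when, roughly,
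\[
\sum_{I\text{ dyadic}}\omega_{N+1}(f,\operatorname{osc}_I\bX)<\infty .
\]
The condition in Theorem \ref{T:main} is H\"older's inequality for this sum. For the converse, we build drivers out of nested commutator loops, so that all scales contribute with the same sign.

\subsection{Brownian motion}

The It\^o and Stratonovich Brownian rough paths almost surely belong to $\bB^{1/2}_{p\infty}$ for every $p<\infty$ \cite[Theorem 5.2]{FS}. Hence, outside a single null set, the solution depends Lipschitz continuously on the data for every $f\in B^2_{\infty,1}$, and it is unique for every $f$ in the Zygmund class $B^2_{\infty,\infty}$. The corresponding uniqueness theorem of \cite{Dav} assumes $f\in C^{1,1}$.

\subsection{Notation}

Throughout, $\gamma=1/\alpha$ and $N=\lfloor\gamma\rfloor$. We write $\delta Y_{st}=Y_t-Y_s$, and $\|F\|$ for the supremum norm of a function. Implicit constants may depend on the exponents, the dimensions and the bound $M$ below. They never depend on the parameter $\rho$ or on a grid. Until Section \ref{S:sharp} we assume $p>\gamma$.

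\section{Spaces of Besov type}

\subsection{Rough paths and their oscillation}

For a two-parameter function $A$, set
\[
\Omega_p(A,\tau)=\sup_{h\le\tau}\|A_{\cdot,\cdot+h}\|_{L^p(0,1-h)},\qquad
\|A\|_{\BB^\alpha_{pq}}=\|\tau^{-\alpha}\Omega_p(A,\tau)\|_{L^q((0,1),d\tau/\tau)},
\]
and for a path set $[Y]_{B^\alpha_{pq}}=\|\delta Y\|_{\BB^\alpha_{pq}}$.

Let $G$ be the free step-$N$ nilpotent group in the truncated tensor algebra over $\RR^n$, with Euclidean norms on each level. When $N=2$, $G$ may instead be the group of all tensors with scalar part $1$. Put $\|\bx\|=\max_{1\le k\le N}|\bx^{(k)}|^{1/k}$. The space $\bB^\alpha_{pq}$ consists of the continuous $G$-valued maps with $\bX_{st}=\bX_{su}\otimes\bX_{ut}$ and $\normm{\bX}<\infty$, where
\[
\normm{\bX}=\sum_{k=1}^N\|\bX^{(k)}\|^{1/k}_{\BB^{k\alpha}_{p/k,q/k}},\qquad
\varrho(\bX,\tilde\bX)=\sum_{k=1}^N\|\bX^{(k)}-\tilde\bX^{(k)}\|_{\BB^{k\alpha}_{p/k,q/k}} .
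\]
Continuity is no restriction when $p>\gamma$ \cite[Proposition 5.1]{FS}. Lipschitz continuity always refers to $\varrho$.

The next lemma combines a chaining argument, as in Zorin-Kranich's appendix to \cite{FS} and in \cite{FKZ}, with a frequency envelope in the sense of Tao \cite{Tao}.

\begin{lemma}\label{L:osc}
Let $d_{st}\ge t-s$ be continuous, with $d_{tt}=0$, $d_{st}\le d_{su}+d_{ut}$ and $\|d\|_{\BB^\alpha_{pq}}\lesssim1$. Define
\[
\xi_{st}=\sup_{s\le u\le v\le t}d_{uv},\qquad \Xi_j(t)=\xi_{(t-2^{-j})\vee0,\,(t+2^{-j})\wedge1}\quad(j\ge0).
\]
Then $\|\xi\|_{\BB^\alpha_{pq}}\lesssim1$ and $\xi_{st}\lesssim(t-s)^{\alpha-1/p}$. Moreover, there are numbers $\eps_j\ge\|\Xi_j\|_{L^p}$ with
\begin{equation}\label{envelope}
\eps_0\asymp1,\qquad 2^{-3\alpha/2}\le\eps_{j+1}/\eps_j\le2^{-\alpha/2},\qquad\|(2^{j\alpha}\eps_j)\|_{\ell^q}\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
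Call a sequence $(a_j)$ good if $\|(2^{j\alpha}a_j)\|_{\ell^q}\lesssim1$. Since $\alpha>1/p$, goodness passes from $a_j$ to $\sum_{l\ge0}2^{l/p}a_{j+l}$. The sequence $\Omega_p(d,2^{-j})$, $j\ge1$, is good.

A subinterval of $[t,t+2^{-j}]$ whose endpoints are dyadic relative to that interval is a union of at most two dyadic pieces of each generation. Bounding the maximum over a generation by the $\ell^p$ norm, and using continuity, we get
\[
A_j:=\|\xi_{\cdot,\cdot+2^{-j}}\|_{L^p(0,1-2^{-j})}\le2\sum_{l\ge0}2^{l/p}\Omega_p(d,2^{-j-l}).
\]
So $(A_j)_{j\ge1}$ is good. Next, $[2^{-l-1},2^{-l}]\subset[t,t+2^{-l}]$ for $0\le t\le2^{-l-1}$. Hence
\[
\xi_{0,2^{-j}}\le\sum_{l\ge j}2^{(l+1)/p}A_l\qquad(j\ge1),
\]
and the same holds at the right endpoint. Thus $1\le\xi_{01}\lesssim1$, and for $j\ge2$
\[
\|\Xi_j\|_{L^p}\le A_{j-1}+2^{-j/p}\big(\xi_{0,2^{1-j}}+\xi_{1-2^{1-j},1}\big).
\]
Therefore $\|\Xi_j\|_{L^p}$ is good. The two bounds on $\xi$ follow from
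\begin{equation}\label{xiXi}
\xi_{st}\le\Xi_j(u)\qquad\text{for }u\in[s,t]\text{ and }t-s\le2^{-j}.
\end{equation}
Finally, take $\eps_j=2^{-j\alpha}\sup_l2^{-\alpha|j-l|/2}\,2^{l\alpha}\|\Xi_l\|_{L^p}$.
\end{proof}

\subsection{Vector fields and their moduli}

Let $\omega_k(F,\eps)=\sup_{|h|\le\eps}\|\Delta_h^kF\|$. For $0<\kappa<k$, the space $B^\kappa_{\infty,r}(\RR^m)$ has the quasi-norm $\|F\|+\|(2^{j\kappa}\omega_k(F,2^{-j}))_{j\ge0}\|_{\ell^r}$; see \cite{Tri}.

Let $F_\eps$ be the mollification of $F$ at scale $\eps$ by a kernel whose Fourier transform is smooth, compactly supported and equal to $1$ near the origin. For $\eps/2\le\eps'\le\eps$ and $a\ge0$,
\begin{equation}\label{moll}
\|F-F_\eps\|+\eps^a\|D^a(F_\eps-F_{\eps'})\|+\eps^{k+a}\|D^{k+a}F_\eps\|\lesssim_{a,k}\omega_k(F,\eps).
\end{equation}
Indeed, $F=F'+F''$ with $\|F'\|+\eps^k\|D^kF''\|\lesssim\omega_k(F,\eps)$ \cite{JS}. The bound is immediate for $F'$, and for $F''$ it follows from Taylor's formula and the vanishing moments of the kernel. We also use the Landau--Kolmogorov inequality $\|D^aF\|\lesssim\|F\|^{1-a/k}\|D^kF\|^{a/k}$ for $0\le a\le k$.

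Fix $\eta\in(0,1/2)$ so small that
\begin{equation}\label{eta}
\begin{gathered}
\gamma+\eta<\min\{p,N+1\},\qquad 1+\frac{N(\gamma-\eta)}{N+1}>\gamma+\eta,\qquad\frac{2(\gamma-\eta)}{N+1}>1+\eta,\\
k<\gamma-\eta\quad\text{and}\quad\frac\eta p<(\gamma-k)\Big(\alpha-\frac1p\Big)\quad\text{for all integers }1\le k<\gamma .
\end{gathered}
\end{equation}
This is possible because each inequality holds at $\eta=0$.

An \emph{admissible modulus} is a continuous function $\mu(\eps)=\eps^\gamma c(\eps)$ on $(0,\infty)$ with
\[
c(1)\asymp1,\qquad c(\eps)\lesssim c(\eps')\max\{\eps/\eps',\eps'/\eps\}^\eta .
\]
Such a function is nondecreasing up to a constant, and $\eps^{\gamma+\eta}\lesssim\mu(\eps)\lesssim\eps^{\gamma-\eta}$ for $\eps\lesssim1$. In the setting of Lemma \ref{L:osc}, put
\[
V^h=\sum_{j:\,2^{-j}<2h}2^j\,\Xi_j^{\gamma+\eta},\qquad W_J=\sum_{j=0}^J2^j\mu(\Xi_j),\qquad\bar p=\frac p{\gamma+\eta}>1 .
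\]
Since $\mu(\Xi_j)\lesssim\mu(\eps_j)\big(1+(\Xi_j/\eps_j)^{\gamma+\eta}\big)$, we have
\begin{equation}\label{VW}
\|V^h\|_{L^{\bar p}}\lesssim h^{\alpha\eta},\qquad\|W_J\|_{L^{\bar p}}\lesssim\sum_{j=0}^J(2^{j\alpha}\eps_j)^\gamma c(\eps_j).
\end{equation}
For an integer $1\le k<\gamma$, Young's convolution inequality gives
\begin{equation}\label{young}
\Omega_{p/k}\Big((s,t)\mapsto\int_s^t|H|,\;h\Big)\le h^{1-(\gamma+\eta-k)/p}\|H\|_{L^{\bar p}} .
\end{equation}
By \eqref{eta}, the exponent of $h$ here is strictly larger than $k\alpha$.

\section{A critical sewing lemma for flows}

\subsection{The statements}

We treat two equations at once. Let $(f^i,\bX^i)$, $i=0,1$, be two sets of data, let $\rho>0$, and put $g=(f^0-f^1)/\rho$. We assume that, for an admissible modulus $\mu$,
\begin{equation}\label{H}
\begin{gathered}
\normm{\bX^i}\le M,\qquad\varrho(\bX^0,\bX^1)\le\rho,\qquad\|f^i\|+\|g\|\le M,\\
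\omega_{N+1}(f^i,\eps)+\eps\,\omega_N(g,\eps)\le M\mu(\eps)\quad(0<\eps\le1).
\end{gathered}
\end{equation}
A single equation is the case of equal data. Summing \eqref{moll} over dyadic scales shows that $f^i$ is bounded in $C_b^k$ and $g$ in $C_b^{k-1}$ for all integers $1\le k<\gamma$. It also shows that
\begin{equation}\label{approx}
\|D^a(f^i-f^i_\eps)\|\lesssim\eps^{\gamma-\eta-a}\qquad(0\le a\le N-1).
\end{equation}

For a pair $\bx=(\bx^0,\bx^1)\in G^2$, set
\[
\|\bx\|_\rho=\max\Big\{\|\bx^0\|,\;\|\bx^1\|,\;\max_k\big(\rho^{-1}|\bx^{0,(k)}-\bx^{1,(k)}|\big)^{1/k}\Big\}.
\]
This is subadditive under the componentwise product, because $a^k+b^k+2\sum_{0<l<k}a^lb^{k-l}\le(a+b)^k$. Subadditive functionals on differences of rough paths were introduced in \cite{FKZ}. Lemma \ref{L:osc} applies to
\[
d_{st}=t-s+\|\bX_{st}\|_\rho,
\]
and $\xi$, $V^h$, $W_J$ now refer to this choice.

Give $E=\RR^m\times\{0,1\}$ the metric $|y-y'|+\rho|i-i'|$. We regard pairs such as $f=(f^0,f^1)$ and $\bx^{(k)}$ as functions on $E$, and $D$ differentiates in $y$. Let $[F]$ be the Lipschitz constant of $F$ on $E$, and put $\ang F=\|F\|+[F]$, a submultiplicative norm. For $F:E\to\RR^m$ define
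\[
\hat F(y,i)=(y+F(y,i),i),\qquad F\star F'=F+F'\circ\hat F .
\]
Thus $\star$ is composition, written in terms of increments, and is associative.

Viewing vector fields as differential operators, let $f^{[k]}(e_{i_1}\otimes\dots\otimes e_{i_k})=f_{i_1}\cdots f_{i_k}\mathrm{id}$. This is a sum of products of $k$ factors $D^af$, with $k-1$ derivatives in total. The Euler increment and its mollified version are
\[
\cE(f,\bx)=\sum_{k=1}^Nf^{[k]}\bx^{(k)},\qquad P_{st}=\cE(f_{\xi_{st}},\bX_{st})\quad(s<t).
\]

\begin{proposition}\label{P:defect}
Assume \eqref{H}. Let $s<u<t$, $\eps=\xi_{st}$ and $\Gamma_{sut}=P_{su}\star P_{ut}-P_{st}$. Then
\begin{equation}\label{defect}
\ang{\Gamma_{sut}}\lesssim\mu(\eps),\qquad\|\Gamma_{sut}\|\lesssim\eps^{\gamma+\eta},\qquad\ang{DP_{st}}\lesssim\eps^\eta .
\end{equation}
Moreover, for all integers $1\le k<\gamma$,
\begin{equation}\label{consist}
\|P_{st}-\cE(f,\bX_{st})\|\lesssim\eps^{\gamma+\eta},\qquad\Big\langle P_{st}-\sum_{1\le l<k}f^{[l]}\bX^{(l)}_{st}\Big\rangle\lesssim\eps^k .
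\end{equation}
In particular $\ang{P_{st}}\lesssim\xi_{st}$.
\end{proposition}

A \emph{grid} is a finite arithmetic progression in $[0,1]$, and its \emph{cells} are the intervals between consecutive points. For $s<t$ in the grid $2^{-J}\ZZ\cap[0,1]$, let $F^J_{st}$ be the ordered $\star$-product of the $P_{uv}$ over the cells $[u,v]\subset[s,t]$.

\begin{theorem}\label{T:sew}
Under \eqref{H}, we have $\displaystyle\ang{F^J_{st}-P_{st}}\le\exp\Big(C\int_s^tW_J\Big)-1$.
\end{theorem}

\subsection{The proofs of Proposition \ref{P:defect} and Theorem \ref{T:sew}}

We use two composition estimates:
\begin{equation}\label{comp}
\ang{Z\circ\hat F}\le(1+[F])\ang Z,\qquad
\ang{Q\circ\widehat{F+Z}-Q\circ\hat F}\le\ang{DQ}(1+[F])\ang Z .
\end{equation}
The first is clear. For the second, consider, for $e=(y,i)$ and $v\in\RR^m$,
\[
Q(y+F(e)+v,i)-Q(y+F(e),i)=\int_0^1DQ(y+F(e)+\theta v,i)\,v\,d\theta .
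\]
This is $\|DQ\|$-Lipschitz in $v$ and $[DQ](1+[F])|v|$-Lipschitz in $e$. Now substitute $v=Z(e)$. The supremum norm of the resulting function is at most $\|DQ\|\|Z\|$.

\begin{proof}[Proof of Proposition \ref{P:defect}]
\emph{Step 1: counting derivatives.} For $0<\eps\lesssim1$ put $\nu=\mu(\eps)^{1/(N+1)}$. By \eqref{eta},
\begin{equation}\label{nu}
\eps\lesssim\nu\lesssim1,\qquad\eps\nu^N\lesssim\eps^{\gamma+\eta},\qquad\nu^2\lesssim\eps^{1+\eta}.
\end{equation}
Say that a function $F$ on $E$ has \emph{order} $a$, at scale $\eps$, if
\[
\|F\|\lesssim\nu^{a\wedge(N+1)}\quad\text{and}\quad\eps[F]\lesssim\nu^{(a+1)\wedge(N+1)} .
\]
Orders add under multiplication. They are preserved by composition with maps of $E$ that have bounded Lipschitz constant. If $\|\bx\|_\rho\le\eps$, then $\eps^{-k}\bx^{(k)}$ has order $0$.

We claim that $\eps^aD^af_\eps$ has order $a$. By \eqref{moll} and the Landau--Kolmogorov inequality, $\eps^a\|D^af^i_\eps\|\lesssim\nu^{a\wedge(N+1)}$ for every $a$. This controls the supremum norm and the Lipschitz constant in $y$. For the dependence on $i$ we need
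\[
\eps^{a+1}\|D^ag_\eps\|\lesssim\nu^{(a+1)\wedge(N+1)}.
\]
For $a\ge N$ this is \eqref{moll}. For $a<N$, interpolation bounds the left side by a multiple of $\eps(\nu^{N+1}/\eps)^{a/N}\lesssim\nu^{a+1}$. This proves the claim. Also by \eqref{moll}, $\eps^aD^a(f_\eps-f_{\eps'})$ has order $N+1$ when $\eps/2\le\eps'\le\eps$.

Write $Q^k_\bx=f_\eps^{[k]}\bx^{(k)}$. The product rule now shows that, for $\|\bx\|_\rho\le\eps$,
\begin{equation}\label{order}
\eps^{a-1}D^aQ^k_\bx\quad\text{has order }k-1+a .
\end{equation}
In particular $\ang{\cE(f_\eps,\bx)}\lesssim\nu$ and $\ang{D\cE(f_\eps,\bx)}\lesssim\nu^2/\eps\lesssim\eps^\eta$. The latter is the third bound in \eqref{defect}.

\emph{Step 2: composition at one scale.} Let $\|\bx\|_\rho,\|\bz\|_\rho\le\eps$. With $\delta_\lambda$ the dilation of $G$, set
\[
H(\lambda)=\cE(f_\eps,\delta_\lambda\bx)\star\cE(f_\eps,\delta_\lambda\bz)-\cE(f_\eps,\delta_\lambda(\bx\otimes\bz)),\qquad 0\le\lambda\le1 .
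\]
At each point of $E$ we have $H(\lambda)=O(\lambda^{N+1})$. For $N=2$ this follows by expanding and using $(\bx\otimes\bz)^{(2)}=\bx^{(2)}+\bx^{(1)}\otimes\bz^{(1)}+\bz^{(2)}$. In the geometric case, $\bx^i$ is the signature of a piecewise linear path $x$ by Chow's theorem \cite[Chapter 7]{FV}. Then $\mathrm{id}+\cE(f^i_\eps,\delta_\lambda\bx^i)$ is the Taylor polynomial of degree $N$ in $\lambda$ of the ODE flow of $f^i_\eps$ along $\lambda x$. The assertion follows because flows compose, and signatures multiply, under concatenation.

Hence $H(1)=\frac1{N!}\int_0^1(1-\lambda)^N\partial_\lambda^{N+1}H\,d\lambda$. Polynomials of degree $N$ in $\lambda$ do not contribute to this derivative. By the chain rule, it is a finite linear combination of terms
\[
\lambda^{b-N-1}\,\big(D^aQ^k_\bz\big)\circ\widehat{\cE(f_\eps,\delta_\lambda\bx)}\;\big(Q^{l_1}_\bx,\dots,Q^{l_a}_\bx\big),\qquad b=k+l_1+\dots+l_a\ge N+1 .
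\]
By \eqref{order}, each term is $\eps$ times a function of order $b-1\ge N$. Therefore
\begin{equation}\label{onescale}
\|H(1)\|\lesssim\eps\nu^N,\qquad\ang{H(1)}\lesssim\nu^{N+1}=\mu(\eps).
\end{equation}

\emph{Step 3: changing the scale.} Let $\|\bx\|_\rho\le\sigma\le\eps$. If $\sigma\le\tau'\le\tau\le\eps$ and $\tau\le2\tau'$, Step 1 at scale $\tau$ shows that $\cE(f_\tau,\bx)-\cE(f_{\tau'},\bx)$ is $\sigma$ times a function of order $N+1$. Its supremum norm is thus $\lesssim\sigma\mu(\tau)$, and its Lipschitz constant is $\lesssim(\sigma/\tau)\mu(\tau)$. Summing along a geometric chain of scales from $\sigma$ to $\eps$ gives
\begin{equation}\label{change}
\|\cE(f_\eps,\bx)-\cE(f_\sigma,\bx)\|\lesssim\eps\mu(\eps),\qquad\ang{\cE(f_\eps,\bx)-\cE(f_\sigma,\bx)}\lesssim\mu(\eps).
\end{equation}
Now take $\eps=\xi_{st}$, $Q_-=\cE(f_\eps,\bX_{su})$ and $Q_+=\cE(f_\eps,\bX_{ut})$. Then
\[
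\Gamma_{sut}=(Q_-\star Q_+-P_{st})+(P_{su}-Q_-)+(P_{ut}-Q_+)\circ\hat P_{su}+(Q_+\circ\hat P_{su}-Q_+\circ\hat Q_-).
\]
The first two bounds in \eqref{defect} follow from \eqref{comp}, \eqref{nu}, \eqref{onescale} and \eqref{change}.

\emph{Step 4: consistency.} By \eqref{approx}, $\|f_\eps^{[l]}-f^{[l]}\|\,\eps^l\lesssim\eps^{\gamma+1-\eta}$ for $l\le N$. This gives the first bound in \eqref{consist}. For the second, the bounds on $f^i$ in $C^k_b$ and on $g$ in $C_b^{k-1}$ yield
\[
\ang{D^af_\eps}\lesssim\eps^{-(a+1-k)_+}\quad(a\ge0),\qquad\ang{D^a(f-f_\eps)}\lesssim\eps^{k-1-a}\quad(a\le k-1).
\]
Hence $\ang{f_\eps^{[l]}}\lesssim\eps^{k-l}$ for $l\ge k$, and $\ang{f_\eps^{[l]}-f^{[l]}}\lesssim\eps^{k-l}$ for $l<k$. It remains to multiply by $\ang{\bX^{(l)}_{st}}\le2\eps^l$.
\end{proof}

The passage from local to global estimates uses a scalar lemma.

\begin{lemma}\label{L:tree}
Let $\psi\ge0$ be continuous and nondecreasing up to a constant, and let $\theta>0$. Suppose that $z_{st}\ge0$ satisfies
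\[
z_{st}\le(1+K(t-s)^\theta)(z_{su}+z_{ut})+K\psi(\xi_{st})
\]
for all $s<u<t$ in a grid of step $h$. Then
\[
z_{st}\lesssim_{K,\theta}\sum_{\text{cells }[u,v]\subset[s,t]}z_{uv}+\sum_{j:\,h<2^{-j}<2(t-s)}2^j\int_s^t\psi(\Xi_j).
\]
\end{lemma}

\begin{proof}
Bisect $[s,t]$ repeatedly at grid points, as evenly as possible, until only cells remain. Each child has at most $2/3$ of the length of its parent. The product of the factors $1+K|I|^\theta$ along any branch is therefore bounded. It remains to estimate $\sum_I\psi(\xi_I)$ over the intervals $I$ that were bisected. If $2^{-j-1}<|I|\le2^{-j}$, then $\psi(\xi_I)\lesssim2^j\int_I\psi(\Xi_j)$ by \eqref{xiXi}. For each $j$, almost every point lies in at most two such intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sew}]
Let $Z_{st}=F^J_{st}-P_{st}$, which vanishes on cells. For grid points $s<u<t$,
\[
Z_{st}=Z_{su}+Z_{ut}\circ\hat F^J_{su}+\big(P_{ut}\circ\hat F^J_{su}-P_{ut}\circ\hat P_{su}\big)+\Gamma_{sut}.
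\]
Apply \eqref{comp}, Proposition \ref{P:defect} and the H\"older bound on $\xi$. With $b=C(t-s)^{\eta(\alpha-1/p)}$, we obtain
\[
\ang{Z_{st}}\le(1+b)\big(\ang{Z_{su}}+\ang{Z_{ut}}+\ang{Z_{su}}\ang{Z_{ut}}\big)+C\mu(\xi_{st}).
\]
By Bernoulli's inequality, $z=\log(1+\ang Z)$ satisfies $z_{st}\le(1+b)(z_{su}+z_{ut})+C\mu(\xi_{st})$. Lemma \ref{L:tree} with $\psi=\mu$ completes the proof.
\end{proof}

\section{Rough differential equations}

\subsection{Existence}

\begin{definition}
Let $f\in C_b^{N-1}$. A continuous path $Y$ solves $dY=f(Y)\,d\bX$ if the remainder $\sD_{st}=\delta Y_{st}-\cE(f,\bX_{st})(Y_s)$ satisfies
\[
\int_0^{1-h}|\sD_{t,t+h}|\,dt=o(h)\qquad\text{as }h\to0 .
\]
Solutions on subintervals are defined in the same way.
\end{definition}

This condition is implied by the remainder bounds that characterize solutions in \cite{Dav} and \cite[Proposition 5.3]{FS}, so our uniqueness statements cover those solutions. The second solution constructed in Section \ref{S:sharp} satisfies the stronger bound \eqref{davie} below.

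Averaging over translations shows that, for any solution, there are grids $(u_h+h\ZZ)\cap[0,1]$ with
\begin{equation}\label{cells}
\sum_{\text{cells}}|\sD_{uv}|\to0\qquad\text{as }h\to0 .
\end{equation}
In particular, on an interval where $\bX$ is the canonical lift of a Lipschitz path, solutions are exactly the solutions of the corresponding ODE.

\begin{proposition}\label{P:exist}
Assume \eqref{H}. Each of the two equations has a solution for every initial value. There is a constant $C$ such that a continuous path is a solution on an interval $I\subset[0,1]$ if and only if
\begin{equation}\label{davie}
|\sD_{st}|\le C\int_s^tV^{t-s}\qquad\text{for all }s<t\text{ in }I .
\end{equation}
Solutions on $[0,1]$ are uniformly H\"older continuous and satisfy $[Y]_{B^\alpha_{pq}}\lesssim1$.
\end{proposition}

\begin{proof}
Fix $i$ and omit it from the notation. For any function $Y$ on a grid, put $e_{st}=\delta Y_{st}-P_{st}(Y_s)$. By \eqref{consist} and \eqref{xiXi},
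\begin{equation}\label{eD}
|e_{st}-\sD_{st}|\lesssim\xi_{st}^{\gamma+\eta}\lesssim\int_s^tV^{t-s}.
\end{equation}
We have the identity
\[
e_{st}=e_{su}+e_{ut}+\big(P_{ut}(Y_u)-P_{ut}(Y_u-e_{su})\big)+\Gamma_{sut}(Y_s).
\]
So \eqref{defect} and Lemma \ref{L:tree}, with $\psi(\eps)=\eps^{\gamma+\eta}$, give
\begin{equation}\label{apriori}
|e_{st}|\lesssim\sum_{\text{cells}}|e_{uv}|+\int_s^tV^{t-s}.
\end{equation}

If $Y$ is a solution, use the grids in \eqref{cells}. The sum over cells tends to zero by \eqref{eD} and \eqref{VW}. Approximating $[s,t]$ from inside by grid intervals proves \eqref{davie}. Conversely, \eqref{davie} implies $\int|\sD_{t,t+h}|\,dt\le Ch\|V^h\|_{L^1}=o(h)$.

For existence, take $Y^J_t=y+F^J_{0t}(y)$ on the dyadic grid and interpolate linearly. Here $e$ vanishes on cells, so at grid points \eqref{apriori} gives
\[
|\delta Y^J_{st}|\lesssim\xi_{st}+\int_s^tV^1 .
\]
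These paths are equicontinuous, and any uniform limit point satisfies \eqref{davie}. The same increment bound holds for every solution. The final assertion follows from Lemma \ref{L:osc}, \eqref{VW} and \eqref{young}.
\end{proof}

\subsection{Uniqueness and continuity of the It\^o--Lyons map}

Let $Y^i$ be any solutions, and let $s<t$ belong to $2^{-J}\ZZ\cap[0,1]$. Theorem \ref{T:sew} gives
\begin{equation}\label{Flip}
1+[F^J_{st}]\lesssim\exp\Big(C\int_s^tW_J\Big).
\end{equation}
By \eqref{davie}, \eqref{eD} and \eqref{VW}, the errors $|e_{uv}|$ on the cells sum to $O(2^{-J\alpha\eta})$. Transporting each error from $v$ to $t$ by $\hat F^J_{vt}$ and telescoping, we find
\begin{equation}\label{tele}
|\delta Y^i_{st}-F^J_{st}(Y^i_s,i)|\lesssim2^{-J\alpha\eta}\exp\Big(C\int_s^tW_J\Big).
\end{equation}

Define the expansion remainders
\[
R^{i,k}_{st}=\delta Y^i_{st}-\sum_{1\le l<k}(f^i)^{[l]}(Y^i_s)\bX^{i,(l)}_{st}.
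\]
Thus $R^{i,1}=\delta Y^i$, and $R^{i,2}$ is the usual controlled path remainder.

\begin{theorem}\label{T:Lip}
Let $p>\gamma$ and $1/r+\gamma/q\ge1$. Assume $\normm{\bX^i}+\|f^i\|_{B^\gamma_{\infty,r}}\le M$ for $i=0,1$. Then the solution $Y^i$ starting at $y^i$ is unique. For every integer $1\le k<\gamma$,
\[
\|Y^0-Y^1\|+\|R^{0,k}-R^{1,k}\|_{\BB^{k\alpha}_{p/k,q/k}}\lesssim|y^0-y^1|+\varrho(\bX^0,\bX^1)+\|f^0-f^1\|_{B^{\gamma-1}_{\infty,r}} .
\]
\end{theorem}

\begin{proof}
Take any $\rho>\varrho(\bX^0,\bX^1)+\|f^0-f^1\|_{B^{\gamma-1}_{\infty,r}}$, and set
\begin{gather*}
c_j=\mathbf 1_{j=0}+2^{j\gamma}\big(\omega_{N+1}(f^0,2^{-j})+\omega_{N+1}(f^1,2^{-j})+2^{-j}\omega_N(g,2^{-j})\big),\\
c(\eps)=\sup_{j\ge0}c_j\min\{2^j\eps,(2^j\eps)^{-1}\}^\eta .
\end{gather*}
Then $\mu(\eps)=\eps^\gamma c(\eps)$ is admissible, \eqref{H} holds with a larger $M$, and $\|(c(2^{-j}))_{j\in\ZZ}\|_{\ell^r}\lesssim1$. By \eqref{envelope}, each dyadic range contains boundedly many of the $\eps_j$. Hence $\|(c(\eps_j))\|_{\ell^r}\lesssim1$. Now \eqref{VW} and H\"older's inequality show that $W=\sup_JW_J$ satisfies
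\[
\|W\|_{L^{\bar p}}\lesssim\|(2^{j\alpha}\eps_j)\|_{\ell^q}^\gamma\,\|(c(\eps_j))\|_{\ell^r}\lesssim1 .
\]
This is where we use $1/r+\gamma/q\ge1$.

By Theorem \ref{T:sew} and \eqref{consist}, uniformly in $J$,
\[
\Big[F^J_{st}-\sum_{1\le l<k}f^{[l]}\bX^{(l)}_{st}\Big]\lesssim\xi_{st}^k+\int_s^tW .
\]
Apply this to the two points $(Y^i_s,i)\in E$, and let $J\to\infty$ in \eqref{tele}. For dyadic $s<t$, and then for all $s<t$ by continuity,
\[
|R^{0,k}_{st}-R^{1,k}_{st}|\lesssim\big(|Y^0_s-Y^1_s|+\rho\big)\Big(\xi_{st}^k+\int_s^tW\Big).
\]
Taking $k=1$ and $s=0$ gives $\|Y^0-Y^1\|\lesssim|y^0-y^1|+\rho$. The last factor is bounded in $\BB^{k\alpha}_{p/k,q/k}$ by Lemma \ref{L:osc} and \eqref{young}. Letting $\rho$ decrease to its infimum proves the estimate. For equal data, the estimate gives uniqueness.
\end{proof}

When $W$ is not integrable, we balance the growth in \eqref{Flip} against the rate in \eqref{tele}. The same balance underlies Davie's borderline uniqueness theorem \cite{Dav}.

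\begin{theorem}\label{T:uniq}
Let $p>\gamma$, and let $f$ be bounded and satisfy \eqref{logf} with $\beta=\min\{1,\gamma/q\}$. Then \eqref{RDE} has a unique solution, and $(y,\bX)\mapsto Y\in B^\alpha_{pq}$ is H\"older continuous on bounded sets.
\end{theorem}

\begin{proof}
Take $f^0=f^1=f$, $c(\eps)=(1+\log_+(1/\eps))^\beta$ and $\varrho(\bX^0,\bX^1)<\rho\lesssim1$. By \eqref{envelope} and \eqref{VW},
\[
\|W_J\|_{L^{\bar p}}\lesssim J^{\beta+(1-\gamma/q)_+}=J\qquad(J\ge1).
\]
Since $\bar p>1$, there is $T_0=2^{-J_0}$, independent of $\rho$, such that $\exp(C\int_IW_J)\le2^{J\alpha\eta/2}$ whenever $|I|\le T_0$.

Let $s\in T_0\ZZ$ and $t\in[s,s+T_0]$. Combine \eqref{Flip}, \eqref{tele} and the H\"older continuity of solutions. For some $\theta>0$ and all $J>J_0$, we get
\[
|Y^0_t-Y^1_t|\lesssim2^{J\alpha\eta/2}\big(|Y^0_s-Y^1_s|+\rho\big)+2^{-J\theta}.
\]
Optimizing in $J$ and iterating over the $1/T_0$ intervals gives, for some $\theta'>0$,
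\[
b:=\|Y^0-Y^1\|+\rho\lesssim(|y^0-y^1|+\rho)^{\theta'} .
\]
For equal data, letting $\rho\to0$ proves uniqueness.

To pass to the Besov norm, write $\delta Y^i_{st}=f(Y^i_s)\bX^{i,(1)}_{st}+H^i_{st}$. The first terms for $i=0,1$ differ by $O(b\,\xi_{st})$. Hence $\|H^0-H^1\|\lesssim b$. By \eqref{davie}, $|H^i_{st}|\lesssim\xi_{st}^2+\int_s^tV^1$. Lemma \ref{L:osc} and \eqref{young} then give $\Omega_p(H^i,h)\lesssim h^{\alpha'}$ for some $\alpha'>\alpha$. Therefore $\Omega_p(H^0-H^1,h)\lesssim\min\{b,h^{\alpha'}\}$, and
\[
[Y^0-Y^1]_{B^\alpha_{pq}}\lesssim b+b^{1-\alpha/\alpha'}.\qedhere
\]
\end{proof}

\section{Sharpness}\label{S:sharp}

All drivers in this section are geometric. That small commutator loops generate a drift is classical; see \cite{FO} and the references there. Oscillatory counterexamples to uniqueness go back to \cite{Dav}. Here we superpose loops of many sizes while keeping exact control of the rough path norm.

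Let $\mathsf a,\mathsf b$ be the unit steps in the coordinate directions of $\ZZ^2$. Define lattice paths by
\[
\mathsf w_0=\mathsf b,\qquad\mathsf w_{k+1}=\mathsf a\,\mathsf w_k\,\mathsf a^{-1}\mathsf w_k^{-1},\qquad\mathsf w=\mathsf w_N .
\]
Then $\mathsf w$ is a closed path in $[0,N]\times[0,1]$. Its signature is a commutator of length $N+1$, so it equals $1$ in $G$. By induction, $\int_{\mathsf w}\psi(u_1)\,du_2=\Delta_1^N\psi(0)$ for every continuous $\psi$.

Fix an integer $\Lambda>4N+5$ with $\Lambda^\gamma\ge2(\Lambda+|\mathsf w|)$, where $|\mathsf w|$ is the number of steps. Let $\psi$ be smooth and $\Lambda$-periodic, equal to $1$ on $[N-\frac14,N+\frac14]$, and supported in $[N-\frac34,N+\frac34]+\Lambda\ZZ$. Then $\int_{\mathsf w}\psi(u_1)\,du_2=1$.

\subsection{The range $p\le1/\alpha$}

\begin{proposition}\label{P:smallp}
Let $p\le\gamma$, and consider $dU=dx$, $dZ=\psi(U_1)\,dx_2$, started at $0$. There is a family of Lipschitz paths $x$ in $\RR^2$ whose lifts are bounded in $\bB^\alpha_{pq}$, but for which $[Z]_{B^\alpha_{pq}}$ is unbounded.
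\end{proposition}

\begin{proof}
Each traversal of $\mathsf w$ increases $Z$ by $1$, while complete traversals do not contribute to $\bX$.

Suppose first that $p=\gamma$ and $q<\infty$. Let $x$ traverse $\mathsf w$ at constant speed during $[\frac12,\frac12+\tau]$ and rest otherwise. Then $\Omega_p(\|\bX\|,h)\lesssim\tau^{1/p}\min\{1,h/\tau\}$, so $\normm\bX\lesssim1$. But $\Omega_p(\delta Z,h)\gtrsim h^{1/p}$ for $2\tau\le h\le\frac12$. Hence $[Z]_{B^\alpha_{pq}}\to\infty$ as $\tau\to0$.

In the remaining cases, let $x$ traverse $\mathsf w$ at constant speed during each of the intervals $\frac14+[2^{-k-1},2^{-k}]$, $2\le k\le K+1$, and rest otherwise. Then $\|\bX_{t,t+h}\|\lesssim\min\{1,h/|t-\frac14|\}$. So $\Omega_p(\|\bX\|,h)\lesssim h^{1/p'}$ whenever $p'\ge p$ and $p'>1$. Choosing $p'<\gamma$ if $p<\gamma$, and $p'=\gamma$ if $(p,q)=(\gamma,\infty)$, gives $\normm\bX\lesssim1$. But $Z_{t+1/2}-Z_t=K$ for $t\le\frac14$, so $[Z]_{B^\alpha_{pq}}\gtrsim K$.
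\end{proof}

\subsection{Nested loops}

Let $\chi$ be smooth and $1$-periodic, vanishing within distance $\frac14$ of $\ZZ$, with $\int_0^1\chi=1$. Put
\[
\ell_j=\Lambda^{-j},\qquad\tau_j=2^{-\lfloor j\gamma\log_2\Lambda\rfloor}\asymp\ell_j^\gamma,\qquad\vartheta_j=\psi(u_1/\ell_j)\chi(u_2/\ell_j)\,du_2 .
\]
The ratio $\tau_j/\tau_{j+1}$ is a bounded integer, at least $\Lambda+|\mathsf w|$. Call the union of the edges of $\ell_j\ZZ^2$ the \emph{$j$-lattice}. The one-form $\vartheta_j$ has three properties:
\begin{itemize}
\item it vanishes along the $(j-1)$-lattice;
\item its integral over $\ell_j\mathsf w$, based at any point of $\ell_{j-1}\ZZ^2$, is $\ell_j$;
\item it is closed within distance $\ell_j/4$ of the $j$-lattice.
\end{itemize}

\begin{lemma}\label{L:block}
For integers $J<J'\le2J$, there is a $\tau_J$-periodic, piecewise linear path $x$ in $\RR^2$, starting at $0$, whose lift $\bx$ has the following properties.
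\begin{enumerate}
\item[(a)] $\bx_{0,\tau_J}=1$, and $\|\bx_{t,t+h}\|\lesssim\min\{\ell_J,\,h^\alpha,\,h\ell_{J'}/\tau_{J'}\}$.
\item[(b)] If $J<j\le J'$, the integral of $\vartheta_j$ over one period is $\ell_j\tau_J/\tau_{j-1}$. For all other $j$, the form $\vartheta_j$ vanishes along $x$.
\item[(c)] One period has length $\lesssim\ell_J^{2-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{$j$-step} lasts for time $\tau_j$. It is either a motion at constant speed along an edge of the $j$-lattice, or a rest at a vertex. To refine it, replace it by $\tau_j/\tau_{j+1}$ steps of generation $j+1$, as follows. First traverse $\ell_{j+1}\mathsf w$, based at the initial vertex. Then follow the original edge, if there is one, in $\Lambda$ steps. Then rest for the remaining time.

Start from one $J$-step resting at the origin. Refine all steps repeatedly until generation $J'$ is reached, and extend periodically.

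(a) Refinement does not change the signature of a step. Let $m_j$ be the supremum of $\|\bx_{st}\|$ over $s<t$ lying in a common $j$-step. Then $m_{J'}\le\ell_{J'}$ and $m_j\le(\Lambda+|\mathsf w|)\ell_{j+1}+2m_{j+1}$. Since $\Lambda>2$, this gives $m_j\lesssim\ell_j$. An interval of length at most $\tau_j$ lies in two consecutive $j$-steps, complete periods contribute nothing, and the speed is at most $\ell_{J'}/\tau_{J'}$. These facts prove (a).

(b) Let $J<j\le J'$. The path of generation $j-1$ contributes nothing to $\int\vartheta_j$. The next refinement inserts $\tau_J/\tau_{j-1}$ loops, each contributing $\ell_j$. Every later loop lies in a disc all of whose points are within
\[
(N+1)\sum_{l>j}\ell_l<\ell_j/4
\]
of the $j$-lattice. It contributes zero by Stokes' theorem. If $j\le J$, then $|x|<\ell_J/4$ forces $\chi(x_2/\ell_j)=0$. If $j>J'$, the path stays on the $(j-1)$-lattice.

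(c) The length is at most $\ell_{J'}\tau_J/\tau_{J'}\lesssim\ell_J^\gamma\ell_{J'}^{1-\gamma}\le\ell_J^{2-\gamma}$, because $\ell_{J'}\ge\ell_J^2$.
\end{proof}

Choose $\zeta\in C_c^\infty(\RR)$ with $\zeta(z)=z$ on $[-1,1]$. For $\beta\in\RR$, consider the system on $\RR^2\times\RR$, driven by $(x_1,x_2,x_3)$,
\begin{equation}\label{system}
\begin{gathered}
dU=(dx_1,dx_2),\qquad dZ=\Phi(U,Z)\,dx_2+dx_3,\\
\Phi(u,z)=\sum_{j\ge1}j^\beta\ell_j^\gamma\,\psi(u_1/\ell_j)\chi(u_2/\ell_j)\zeta(z/\ell_j).
\end{gathered}
\end{equation}
Its vector fields are bounded and satisfy \eqref{logf}, since $0<\gamma<N+1$ and
\[
\omega_{N+1}(\Phi,\eps)\lesssim\sum_jj^\beta\ell_j^\gamma\min\{1,\eps/\ell_j\}^{N+1}\lesssim\eps^\gamma\log^\beta(2/\eps).
\]

\begin{theorem}\label{T:counter}
Let $\sigma=\beta+(1-\gamma/q)_+$, and consider \eqref{system} started at $0$.
\begin{enumerate}
\item[(a)] If $\sigma>0$, there is a point of $\bB^\alpha_{\infty q}$ in no neighbourhood of which the It\^o--Lyons map is Lipschitz, even as a map into $C([0,1])$.
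\item[(b)] If $\sigma>1$, there is a driver in $\bB^\alpha_{\infty q}$ for which there are two solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the driver.} Fix $\theta>0$ with $\sigma-\theta>0$ in case (a), and with $\sigma-\theta>1$ in case (b). Let $k_0$ be large. Take intervals $I_k$, $k\ge k_0$, of lengths proportional to $k^{-2}$, so that $|I_k|\ge k^{-2}$. In case (a) they tile $[\frac12,1)$ from left to right. In case (b) they tile $(0,1]$ from right to left. Put
\[
J_k=2^k,\qquad L_k=\begin{cases}2^k,&q>\gamma,\\1,&q\le\gamma,\end{cases}\qquad Q_k=\big\lfloor\tau_{J_k}^{-1}L_k^{-\gamma/q}2^{-k\theta}\big\rfloor .
\]
On $I_k$, let $(x_1,x_2)$ run through $Q_k$ periods of the path in Lemma \ref{L:block} with $(J,J')=(J_k,J_k+L_k)$. It is thus slowed down by the factor $S_k=|I_k|/(Q_k\tau_{J_k})$. Elsewhere let it rest at $0$, and for now take $x_3=0$.

The lift equals $1$ at the endpoints of each $I_k$ and tends to $1$ at their accumulation point. It therefore defines a continuous geometric rough path $\bX$. Let $m_k(h)$ be the supremum of $\|\bX_{st}\|$ over $s,t\in I_k$ with $0\le t-s\le h$. By Lemma \ref{L:block}(a),
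\[
\|h^{-\alpha}m_k(h)\|_{L^q(dh/h)}\lesssim S_k^{-\alpha}L_k^{1/q}\le(k^22^{-k\theta})^\alpha .
\]
The right side belongs to $\ell^q$. Complete blocks contribute nothing, so $\Omega_\infty(\|\bX\|,h)\le2\sup_km_k(h)$. Hence $\bX\in\bB^\alpha_{\infty q}$.

\emph{Step 2: the dynamics.} By Lemma \ref{L:block}(b), as long as $|Z|\le\Lambda^{-2^{k+1}}$, the equation for $Z$ on $I_k$ is exactly
\[
dZ=Z\,dA,\qquad dA=\sum_{J_k<j\le J_k+L_k}j^\beta\ell_j^{\gamma-1}\vartheta_j\quad\text{evaluated along }(x_1,x_2).
\]
Over one period, $A$ increases by an amount comparable to $\tau_{J_k}L_kJ_k^\beta$. Its increment over $I_k$ is therefore
\begin{equation}\label{gain}
\Theta_k\asymp Q_k\tau_{J_k}L_kJ_k^\beta\asymp2^{k(\sigma-\theta)} .
\end{equation}
By Lemma \ref{L:block}(c), the total variation of $A$ over one period is $\lesssim J_k^\beta\ell_{J_k}$. This is at most $1$ if $k_0$ is large.

\emph{Step 3: proof of (a).} Define $\bX^z$ by letting $x_3$ move linearly from $0$ to $z\in[0,1]$ during $[0,\frac12]$ and stay constant afterwards. Chen's relation bounds level $l$ of $\bX^z_{t,t+h}-\bX_{t,t+h}$ by $Cz\,(h+\|\bX_{t,t+h}\|)^l$. So $\varrho(\bX^z,\bX)\lesssim z$ in $\bB^\alpha_{\infty q}$.

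The drivers are locally Lipschitz on $[0,1)$, so the solutions are unique. For $z=0$ we have $Z\equiv0$. For each $K$ and all sufficiently small $z>0$, the value of $Z$ at the end of $I_K$ is
\[
z\exp(\Theta_{k_0}+\dots+\Theta_K).
\]
The exponential tends to infinity with $K$, which proves (a).

\emph{Step 4: proof of (b).} By \eqref{gain}, we may choose $k_0$ so that $\Theta_k\ge2^{k+1}\log\Lambda$ for all $k\ge k_0$. Define
\[
Z_t=\Lambda^{-2^{k_0+1}}\exp\Big(-1-\int_t^1dA\Big)\qquad(0<t\le1),\qquad Z_0=0 .
\]
For $t\in I_k$, Step 2 gives $\int_t^1dA\ge-1+\sum_{k_0\le l<k}\Theta_l$. Hence $0<Z_t\le\Lambda^{-2^{k+1}}$ on $I_k$. It follows that $(x_1,x_2,Z)$ is continuous on $[0,1]$ and solves the ODE \eqref{system} on every interval $[a,1]$ with $a>0$.

Apply Proposition \ref{P:exist} with $c(\eps)=(1+\log_+(1/\eps))^\beta$. The bound \eqref{davie} holds on $[a,1]$ with a constant independent of $a$. By continuity it holds on $[0,1]$, so this path is a solution. The same argument shows that $(x_1,x_2,0)$ is another solution.
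\end{proof}

\subsection{The proofs of Theorems \ref{T:main} and \ref{T:main2}}

\begin{proof}[Proof of Theorem \ref{T:main}]
Proposition \ref{P:exist} and Theorem \ref{T:Lip} show that (ii) implies (i). When $\kappa>\gamma$, we use the embedding $B^\kappa_{\infty,r}\subset B^\gamma_{\infty,1}$.

Suppose that (ii) fails. If $p\le\gamma$, Proposition \ref{P:smallp} contradicts (i). Let $p>\gamma$. Then $\bB^\alpha_{\infty q}\subset\bB^\alpha_{pq}$, and the $B^\alpha_{pq}$ seminorm controls the supremum norm of paths starting at $0$ \cite[Proposition 2.1]{FS}.

If $\kappa<\gamma$, the vector fields in \eqref{system} with $\beta=2$ belong to $B^\kappa_{\infty,r}$, and Theorem \ref{T:counter}(b) applies. If $\kappa=\gamma$ and $1/r+\gamma/q<1$, choose $\beta$ with $\gamma/q-1<\beta<-1/r$. The vector fields then belong to $B^\gamma_{\infty,r}$ and $\sigma>0$, so Theorem \ref{T:counter}(a) applies.
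\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
Sufficiency is Theorem \ref{T:uniq}. The inequality $\beta>\min\{1,\gamma/q\}$ is equivalent to $\sigma>1$, so necessity is Theorem \ref{T:counter}(b).
\end{proof}

\end{document}
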